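\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A proof of birthday collision resistance for the ABR hash of every height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ABR tree hash of every fixed height is collision resistant up to the birthday bound, apart from a factor polynomial in the output length $n$. This answers a question of Dhar, Dodis and Nandi. We also show that $q\le 2^{(1/2-\eps)n}$ queries find a collision with probability at most $C(\eps)\,q^2/2^n$, where the constant depends on neither the size nor the shape of the tree.
\end{abstract}

\section{Introduction}
At Eurocrypt 2021, Andreeva, Bhattacharyya and Roy~\cite{ABR} proposed the following hash function. Let $G=\{0,1\}^n$, with $+$ denoting bitwise exclusive or, and let $N=2^n$. Let $T$ be a rooted tree on $r$ vertices in which every interior vertex $v$ has a left child $v0$ and a right child $v1$. The vertices carry independent uniformly random functions $f_v:G^2\to G$. A message consists of two blocks $x_v,x'_v\in G$ for each leaf and one block $x_v$ for each interior vertex. Its hash is the value at the root of the recursion
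\begin{equation}\label{eq:abr}
y_v=\begin{cases}
f_v(x_v,\,x'_v)&\text{if $v$ is a leaf},\\
f_v(y_{v0}+x_v,\;y_{v1}+x_v)+y_{v1}&\text{otherwise}.
\end{cases}
\end{equation}
For example, when $r=3$ the hash has the form
$$
f_3\big(f_1(x_1,x_2)+x_5,\;f_2(x_3,x_4)+x_5\big)+f_2(x_3,x_4),
$$
a variant of the function $T_5$ of Dodis, Khovratovich, Mouha and Nandi~\cite{DKMN}.

In general (\ref{eq:abr}) hashes $(3r+1)/2$ blocks with $r$ calls, whereas a Merkle tree hashes only $r+1$. By a bound conjectured by Stam~\cite{St} and proved by Steinberger, Sun and Yang~\cite{SSY}, this is the largest number of blocks compatible with birthday security: with one more block, $O(rN^{1/2-1/(r+1)})$ queries would suffice to find a collision.

Let $\Adv_T(q)$ be the largest probability with which a computationally unbounded adversary, making $q$ adaptive queries in total to the functions $f_v$, finds two distinct messages with the same hash. As usual, the adversary must have made the queries needed to hash both messages; without this convention, replace $q$ by $q+2r$. For perfect binary trees, the bound $\Adv_T(q)=O(rn^2q^2/N)$ was stated in~\cite[Theorem~2]{ABR}. Dhar, Dodis and Nandi~\cite{DDN} then found false statements and gaps in its proof. They proved security for height~$3$, that is, for $r=7$, and left the general case open. We know of no later proof for a greater height.

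Our purpose is to prove security for all trees. In section~\ref{sec:sys} we encode computations as labeled trees and bound the number of solutions of a linear system among adaptive queries. In section~\ref{sec:fixed} we deduce that
\begin{equation}\label{eq:fixed}
\Adv_T(q)\le (4r^2n)^{2r}\,\frac{q^2}{N}\qquad(n\ge3),
\end{equation}
which settles the problem for every fixed height. In section~\ref{sec:unif} we remove the dependence on the tree and show that
\begin{equation}\label{eq:unif}
\Adv_T(q)\le C(\eps)\,\frac{q^2}{N}\qquad\text{for } q\le N^{1/2-\eps}.
\end{equation}
In this range, (\ref{eq:unif}) gives the bound stated in~\cite{ABR} without its factor $rn^2$. We do not obtain the stated factor $rn^2$ in the remaining range $q=N^{1/2-o(1)}$, and our constants are too large to be useful for practical values of~$n$.

\section{Labeled trees and linear systems}\label{sec:sys}
Fix an adversary. We may assume that $1\le q\le\sqrt N$, and that the adversary is deterministic and makes exactly $q$ distinct queries, numbered by $[q]=\{1,\ldots,q\}$. Let $z_t$ be the answer to query $t$, and let $d_t$ be the sum of its two input blocks. Then $z_1,\ldots,z_q$ are independent and uniform in $G$. A quantity attached to step $t$ is {\em predictable} if it is a function of $z_1,\ldots,z_{t-1}$. For instance, $d_t$ is predictable.

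We define an {\em evaluation} $\sigma$ at a vertex $w$, and its {\em value} $y(\sigma)$, recursively. If $w$ is a leaf, then $\sigma$ is a query $t$ to $f_w$, and $y(\sigma)=z_t$. Otherwise $\sigma$ consists of a query $t$ to $f_w$ and evaluations $\sigma_{w0},\sigma_{w1}$ at the children of $w$ such that
\begin{equation}\label{eq:cons}
d_t+y(\sigma_{w0})+y(\sigma_{w1})=0,
\end{equation}
and its value is $y(\sigma)=z_t+y(\sigma_{w1})$. Thus $\sigma$ is a labeling of the subtree rooted at $w$ by distinct elements of $[q]$. We write $\sigma(v)$ for the label of $v$, and $\sigma_v$ for the restriction of $\sigma$ to the subtree rooted at $v$.

A message that can be hashed using the queries gives an evaluation at the root of $T$, whose value is the hash. The message can be read off from this evaluation. So a successful adversary produces two distinct evaluations at the root with the same value.

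\begin{lemma}\label{lem:desc}
Let $\sigma\ne\sigma'$ be evaluations at $w$, and let $\Delta=y(\sigma)+y(\sigma')$.
\begin{enumerate}
\item If $\sigma(w)=\sigma'(w)$, then $w$ is interior, and $y(\sigma_v)+y(\sigma'_v)=\Delta$ for both children $v$ of $w$.
\item Some vertex $v$ of the subtree rooted at $w$ satisfies $\sigma(v)\ne\sigma'(v)$ and $y(\sigma_v)+y(\sigma'_v)=\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
An evaluation at a leaf is determined by its label, so $w$ is interior in part~1. The identity for $w1$ follows from the definition of the value, and the identity for $w0$ then follows from (\ref{eq:cons}). For part~2, pass to a child at which the restrictions differ, for as long as the root labels agree.
\end{proof}

A {\em system} $S$ with $m$ unknowns and $s$ equations consists of {\em columns} $b_1,\ldots,b_m\in\F_2^s$ and predictable vectors $\phi_i(t)\in G^s$, for $i\in[m]$ and $t\in[q]$. A {\em solution} with right-hand side $c\in G^s$ is a sequence $t_1<\cdots<t_m$ in $[q]$ such that
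$$
\sum_{i=1}^m\big(b_i\,z_{t_i}+\phi_i(t_i)\big)=c .
$$
Let $X_t(c)$ be the number of solutions whose terms are all at most $t$. For $H\subseteq[m]$, let $\rk H$ be the rank of the columns indexed by $H$.

Fix real numbers $\lambda\ge2$ and $K\ge3$ such that
\begin{equation}\label{eq:par}
\eta:=q^{\lambda}/N\le1\qquad\text{and}\qquad (e\eta/K)^K\le N^{-s-1}.
\end{equation}
Systems with fewer than $s$ equations are padded with trivial ones. Put
$$
\alpha(S)=\max_{H\subseteq[m]}\big(|H|-\lambda\rk H\big).
$$
The induction in the next lemma is of the kind used by Kim and Vu~\cite{KV} for polynomials in independent random variables. Recursive bounds for linear systems among oracle queries also underlie the computer-aided analysis of Rogaway and Steinberger~\cite{RS}.

\begin{lemma}\label{lem:count}
Except with probability at most $(2^m-1)/N$, we have $X_q(c)\le K^m q^{\alpha(S)}$ for all $c\in G^s$.
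\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $S'$ be obtained from $S$ by deleting the last unknown, and let $X'$ count its solutions. Then $\alpha(S')\le\alpha(S)$ and
\begin{equation}\label{eq:inc}
X_t(c)-X_{t-1}(c)=X'_{t-1}\big(c+\phi_m(t)+b_mz_t\big).
\end{equation}
If $b_m=0$, then $\alpha(S)=\alpha(S')+1$, and the claim follows by summing (\ref{eq:inc}) over~$t$.

Suppose that $b_m\ne0$. Choose a linear map $\pi:\F_2^s\to\F_2^s$ with kernel $\{0,b_m\}$. Its matrix also acts on $G^s$, with kernel $\{b_mz:z\in G\}$. Let $S''$ be the image of $S'$ under $\pi$, and let $X''$ count its solutions. Then
\begin{equation}\label{eq:contr}
\alpha(S'')=\max_{H\ni m}\big(|H|-1-\lambda(\rk H-1)\big)\le\alpha(S)+\lambda-1,
\end{equation}
and averaging (\ref{eq:inc}) over $z_t$ gives
\begin{equation}\label{eq:mean}
\E\big[X_t(c)-X_{t-1}(c)\mid z_1,\ldots,z_{t-1}\big]
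=\frac1N\,X''_{t-1}\big(\pi c+\pi\phi_m(t)\big).
\end{equation}

Fix $c$. If $X'_{t-1}$ and $X''_{t-1}$ obey the bounds of the induction hypothesis for all right-hand sides, let $\xi_t$ be the increment (\ref{eq:inc}) divided by $K^{m-1}q^{\alpha(S)}$. Otherwise let $\xi_t=0$. Then $0\le\xi_t\le1$, and by (\ref{eq:contr}) and (\ref{eq:mean}) the conditional mean of $\xi_t$ is at most $\eta/q$. Put $x=K/\eta$. Since $x^{\xi_t}\le1+x\xi_t$, we have $\E\,x^{\xi_1+\cdots+\xi_q}\le e^K$, and so
$$
\Pr[\,\xi_1+\cdots+\xi_q>K\,]\le(e\eta/K)^K\le N^{-s-1}.
$$
Now sum over the $N^s$ values of $c$, and add the exceptional probabilities for $S'$ and $S''$. The total is at most $\big(1+2(2^{m-1}-1)\big)/N=(2^m-1)/N$.
\end{proof}

We call $S$ {\em admissible} if $m\ge1$ and
\begin{equation}\label{eq:adm}
|H|\le 2+\lambda(\rk H-1)\qquad\text{for every $H\subseteq[m]$ containing $m$}.
\end{equation}
Since $\lambda\ge2$, this inequality holds for every nonempty $H$ with $|H|\le2\rk H$. We say that $S$ is {\em calm at step $t$} if, for every $c$, the left-hand side of (\ref{eq:mean}) is at most $K^{m-1}q/N$. This property is predictable.

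\begin{lemma}\label{lem:calm}
An admissible system is calm at all steps, except with probability at most $2^{m-1}/N$. For fixed $c$, it has a solution with probability at most $2K^{m-1}q^2/N$.
\end{lemma}
\begin{proof}
Taking $H=\{m\}$ in (\ref{eq:adm}) shows that $b_m\ne0$. Then (\ref{eq:contr}) and (\ref{eq:adm}) give $\alpha(S'')\le1$. So the first claim follows from (\ref{eq:mean}) and Lemma~\ref{lem:count} applied to $S''$. The expected number of solutions for which $S$ is calm at step $t_m$ is at most $K^{m-1}q^2/N$, which gives the second claim.
\end{proof}

\section{A bound for each tree}\label{sec:fixed}
We now show that a collision is always a solution of an admissible system, however the queries are ordered and however the two messages share them.

Call a matrix over $\F_2$ {\em paired} if its rows and columns can be given integer {\em depths} with the following properties:
\begin{enumerate}
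\item A row of depth $j$ vanishes in the columns of depth less than $j$, and has at most two nonzero entries in the columns of depth $j$.
\item Each column has a nonzero entry in some row of its own depth.
\end{enumerate}

\begin{lemma}\label{lem:pair}
Every set $H$ of columns of a paired matrix satisfies $|H|\le2\rk H$.
\end{lemma}
\begin{proof}
Delete the other columns. The remaining matrix is block triangular with respect to depth, so its rank is at least the sum of the ranks of its diagonal blocks. In a diagonal block, choose a basis of the row space from among the rows. The block has no zero column, so each column is nonzero in some chosen row. Each row accounts for at most two columns.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $n\ge3$. For every tree $T$ on $r$ vertices and every $q$,
$$
\Adv_T(q)\le(4r^2n)^{2r}\,q^2/2^n .
$$
\end{theorem}
\begin{proof}
If the adversary succeeds, Lemma~\ref{lem:desc} gives evaluations $\sigma,\sigma'$ at some vertex $w$ with equal values and different root labels. Let $t_1<\cdots<t_m$ be the labels that occur in them, so that $m\le2r$. Record $w$ and the two labelings, with each $t_i$ replaced by $i$. There are at most $r(2r)^{2r}$ possible records.

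Write down equation (\ref{eq:cons}) at each interior vertex of $\sigma$ and of $\sigma'$, together with $y(\sigma)+y(\sigma')=0$. Expand each value as the sum of the answers along a path of right children. This gives a system with at most $r$ equations, which depends only on the record and has the solution $(t_1,\ldots,t_m)$ with right-hand side $0$.

Each label belongs to a single vertex of $T$. Let the depth of its column be the distance of that vertex from $w$. Give the equation $y(\sigma)+y(\sigma')=0$ depth $0$, and give equation (\ref{eq:cons}) at $v$ the depth of the children of $v$. Each equation then involves two distinct answers of its own depth, and all its other answers are deeper. Every label supplies one of these two answers in some equation. So the matrix is paired, and the system is admissible by Lemma~\ref{lem:pair}.

Take $s=r$, $\lambda=2$ and $K=2rn$. Then $(e/K)^K\le2^{-K}\le N^{-r-1}$, so (\ref{eq:par}) holds. By Lemma~\ref{lem:calm},
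$$
\Adv_T(q)\le r(2r)^{2r}\cdot2K^{2r-1}\,\frac{q^2}N\le(2rK)^{2r}\,\frac{q^2}N ,
$$
as required.
\end{proof}

In particular, the tree of height $4$, which was the first open case, hashes $23$ blocks with $15$ calls and has $\Adv_T(q)=O(n^{30}q^2/2^n)$. We have not tried to optimize the exponent.

\section{A uniform bound}\label{sec:unif}
The loss in Theorem~\ref{thm:fixed} comes from using one unknown for every query in an evaluation. In this section we show that, with high probability, a bounded part of each evaluation is enough.

Fix $0<\eps<1/2$, assume that $q\le N^{1/2-\eps}$, and put
$$
\lambda=2+2\eps,\qquad k=\lceil 2/\eps\rceil+4,\qquad M=(2k)^{k-2},\qquad \rho=q^2/N .
$$
From here on, {\em bounded} means bounded in terms of $\eps$ alone, and the constants in the $O$-notation depend only on $\eps$. Since $\eta\le N^{-\eps}$, condition (\ref{eq:par}) holds with $K=(s+2)/\eps$. So by Lemma~\ref{lem:calm}, an admissible system of bounded size has a solution with a given right-hand side with probability $O(\rho)$.

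A vertex $v$ of an evaluation $\sigma$ is {\em proper} if $\sigma(v)$ is the largest label in $\sigma_v$. This is the notion of Seo~\cite{Se} for labeled trees, with the order of the labels reversed. Every leaf is proper. If $v$ is improper, its {\em late} child is the one whose subtree contains the largest label of $\sigma_v$, and its other child is {\em early}. We attach three objects to $\sigma$.
\begin{enumerate}
\item The {\em head} is the tree formed by the vertices that have no proper vertex strictly above them. Its leaves are proper, and its interior vertices are improper and keep both children.
\item The {\em spine} is the path that starts at the root and follows late children until it reaches a proper vertex. That vertex carries the largest label of $\sigma$. The {\em sides} are the evaluations $\sigma_u$, where $u$ is the early child of an improper vertex of the spine.
\item The {\em generation} is $0$ if the root is proper. Otherwise it is one more than the largest generation of a side.
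\end{enumerate}
Lengths and heights are measured in edges. Note that the head of $\sigma$ is the union of its spine and the heads of its sides.

Two vertices are {\em incomparable} if their subtrees are disjoint. A {\em cluster} is a list of $k$ pairs of evaluations $(\sigma_i,\sigma'_i)$ such that the sums $y(\sigma_i)+y(\sigma'_i)$ are all equal, the $2k$ root labels are distinct, and any two of the root vertices are equal or incomparable.

An evaluation {\em exists at time $t$} if all its labels are at most $t$. Time $t$ is {\em good} if the evaluations that exist at time $t$ satisfy the following conditions:
\begin{enumerate}
\item[(A)] Distinct evaluations at the same vertex have distinct values.
\item[(B)] There is no cluster.
\item[(C)] Every spine has length less than $k$.
\item[(D)] Every generation is less than $k$.
\end{enumerate}
Time $0$ is good, and so is every time before a good time. The adversary fails if time $q$ is good.

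Conditions (C) and (D) imply that every head has height less than $k^2$. Indeed, along a downward path in a head, the generation does not increase at a late child and decreases at an early child. So the path has at most $k-1$ early steps, which separate at most $k$ runs of at most $k-1$ late steps each.

The number of pairs of values with a prescribed sum plays a central part in earlier analyses~\cite{SS,DKMN,ABR}. At good times it is bounded at all heights.

\begin{lemma}\label{lem:mult}
Let $t$ be good, let $u,v$ be incomparable, and let $d\in G$. At most $M$ pairs of evaluations at $u$ and $v$ exist at time $t$ and have values with sum $d$.
\end{lemma}
\begin{proof}
Let $Y_w$ be the set of values of the evaluations at $w$ that exist at time $t$. Say that a set $A\subseteq G$ {\em occurs} at $w$ if some translate of $A$ lies in $Y_w$. By (A), it suffices to show that a set occurring at two incomparable vertices has at most $M$ elements.

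Suppose that $|A|>2k$ and that $A$ occurs at pairwise incomparable vertices $v_1,\ldots,v_j$, where $j\ge2$. Each element of $A$ gives a pair of evaluations at $v_1$ and $v_2$, and all these pairs have the same sum. Choose a maximal family of these pairs with no repeated root label. By (B), it has fewer than $k$ members. So there is a set of fewer than $2k$ labels that contains a root label of every pair. Hence one root label is shared by the pairs coming from a subset $A'\subseteq A$ with $|A'|\ge|A|/(2k)>1$. Say that it is the label at $v_1$. By Lemma~\ref{lem:desc}(1), $v_1$ is interior and $A'$ occurs at both of its children. Thus $A'$ occurs at $j+1$ pairwise incomparable vertices.

If we start with $j=2$ and $|A|>M$, we can repeat this step $k-2$ times. We obtain a set with two distinct elements $a,a'$ that occurs at $k$ pairwise incomparable vertices. Applying Lemma~\ref{lem:desc}(2) at each of them gives a cluster with common sum $a+a'$, contrary to (B).
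\end{proof}

The evaluations with a proper root labeled $t$ can be listed before $z_t$ is known. There is one if query $t$ is made at a leaf. Otherwise they correspond to the pairs of evaluations at the two children that exist at time $t-1$ and have sum $d_t$. List them lexicographically, and call the position of an evaluation in this list its {\em index}. The evaluation of index $j$ has value
\begin{equation}\label{eq:off}
z_t+a_j(t),
\end{equation}
where $a_j(t)$ is predictable. We put $a_j(t)=0$ if the list has fewer than $j$ entries. If time $t-1$ is good, the list has at most $M$ entries by Lemma~\ref{lem:mult}.

The {\em pattern} of a tuple of evaluations records the shapes of their heads, the indices of the evaluations rooted at the leaves of these heads, and the labels in the heads, with the $i$th smallest of these labels replaced by $i$. It does not record positions in $T$. The pattern and the set of labels in the heads together determine the evaluations, because each label determines its vertex.

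The {\em head equations} are the equations (\ref{eq:cons}) at the interior vertices of the heads. We expand each value along right children until a leaf of the head is reached, and there we use (\ref{eq:off}). The result is a system that depends only on the pattern. All patterns below have at most $2k$ heads, heights at most $k^2+k$, and indices at most $M$. So their number is bounded, and so are the sizes of their systems. In each union bound we use only those patterns that arise from the event in question for some outcome of the answers.

Let $\tau$ be the first time that is not good, if there is one. Every index that occurs at time $\tau$ is at most $M$.

\begin{lemma}\label{lem:AB}
The probability that $\tau$ exists and that {\rm(C)} and {\rm(D)} hold at time $\tau$ is $O(\rho)$.
\end{lemma}
\begin{proof}
In this event all heads have height less than $k^2$ at time $\tau$, and (A) or (B) fails. It suffices to exhibit a solution, with right-hand side $0$, of an admissible system determined by a pattern.

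If (A) fails, Lemma~\ref{lem:desc} gives evaluations $\sigma,\sigma'$ at one vertex with equal values and different root labels. Take their head equations and $y(\sigma)+y(\sigma')=0$. As in the proof of Theorem~\ref{thm:fixed}, the matrix is paired, so the system is admissible.

If (B) fails, take the head equations of a cluster, together with the equations saying that its $k$ sums are equal. Let $R_i$ be the row of coefficients of the answers in $y(\sigma_i)+y(\sigma'_i)$. The row space of our system is spanned by the head rows and the rows $R_i+R_j$. Since the root vertices are equal or incomparable, a label has the same depth in all heads that contain it. Hence the head rows and $R_1,\ldots,R_k$ form a paired matrix, with the $R_i$ at depth $0$. Our row space has codimension at most one in the row space of this matrix. So for every set $H$ of columns,
$$
\rk H\ge |H|/2-1 .
$$
If $|H|\ge k$, this gives (\ref{eq:adm}), because
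$$
2+\lambda\big(|H|/2-2\big)=|H|+\eps|H|-2-4\eps\ge|H| .
$$
If $|H|<k$, then for some $i$ neither root label of $(\sigma_i,\sigma'_i)$ has its column in $H$. So $R_i$ vanishes in the columns of $H$ of depth $0$. Therefore the head rows and the rows $R_i+R_j$ with $j\ne i$, restricted to $H$, form a paired matrix. Lemma~\ref{lem:pair} gives $|H|\le2\rk H$, and (\ref{eq:adm}) holds again.
\end{proof}

For (C) and (D) we need a finer rank estimate for a single head. Here the columns correspond to the vertices of the head, and the rows to its interior vertices. The last column is that of the end of the spine.

\begin{lemma}\label{lem:head}
Consider the head equations of an evaluation with spine $v_0,\ldots,v_\ell$, where $v_0$ is the root and $\ell\ge1$. Let $H$ be a set of columns containing $v_\ell$. Then $|H|\le2\rk H+1$. If equality holds, then $H$ contains both children of each of $v_0,\ldots,v_{\ell-1}$.
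\end{lemma}
\begin{proof}
Say that a vector indexed by the rows {\em ends at} $p$ if its entry at $p$ is $1$ and all its other nonzero entries are at ancestors of $p$. Vectors that end at distinct vertices are linearly independent. The column of a vertex other than $v_0$ ends at its parent. Let $P$ be the set of parents of the elements of $H\setminus\{v_0\}$. Then $\rk H\ge|P|$ and $|H|\le2|P|+1$, which proves the inequality.

In the case of equality, $\rk H=|P|$ and $H$ contains both children of every element of $P$. Let $p\in P$ have parent $p'$. The equation at $p$ involves the answers at both $p0$ and $p1$, while the equation at $p'$ involves the answer at $p1$ but not the one at $p0$. So the sum of the columns of $p0$ and $p1$ ends at $p'$. Since $\rk H=|P|$, this forces $p'\in P$. As $v_{\ell-1}\in P$, we conclude that $P$ contains all of $v_0,\ldots,v_{\ell-1}$.
\end{proof}

\begin{lemma}\label{lem:C}
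The probability that $\tau$ exists and that {\rm(C)} fails at time $\tau$ is $O(\rho)$.
\end{lemma}
\begin{proof}
By moving down a long spine, we find an evaluation that exists at time $\tau$ and has a spine of length exactly $k$. Its sides exist at the good time $\tau-1$, so its head has height at most $k^2+k$. We check that its head equations are admissible. By Lemma~\ref{lem:head}, a set $H$ containing the last column either satisfies $|H|\le2\rk H$, or satisfies $|H|=2\rk H+1$ with $\rk H\ge k$. In the second case (\ref{eq:adm}) reads $2\eps(\rk H-1)\ge1$, which is true. Now apply Lemma~\ref{lem:calm} and sum over the patterns.
\end{proof}

\begin{lemma}\label{lem:D}
The probability that $\tau$ exists and that {\rm(C)} holds but {\rm(D)} fails at time $\tau$ is $O(\rho)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an evaluation with largest label $t$ and a spine of length less than $k$, where time $t-1$ is good. Let $\sigma'$ be one of its sides. In the head of $\sigma$, replace the head of $\sigma'$ by a single unlabeled leaf, and call the resulting pattern {\em reduced}. Take the head equations at the remaining interior vertices, and move $y(\sigma')$ to the right-hand side wherever it occurs. This {\em reduced system} depends only on the reduced pattern, and its right-hand side depends only on that pattern and $y(\sigma')$.

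The deleted rows vanish in the remaining columns, so the ranks of sets of remaining columns are unchanged. Such a set omits the root of $\sigma'$, so equality cannot hold for it in Lemma~\ref{lem:head}. Hence every reduced system is admissible. By Lemma~\ref{lem:calm}, all reduced systems are calm at all steps, except with probability $O(1/N)$.

Call step $t$ {\em safe} if time $t-1$ is good and all reduced systems are calm at steps $1,\ldots,t$. This property is predictable, and every step before a safe step is safe. Let $Z_i$ be the number of evaluations of generation $i$ whose spine has length less than $k$ and whose largest label is a safe step. Then $Z_0\le qM$.

Condition on $z_1,\ldots,z_{t-1}$, and suppose that step $t$ is safe. An evaluation $\sigma$ that is counted by $Z_{i+1}$ and has largest label $t$ has a side $\sigma'$ of generation $i$. This side exists at time $t-1$ and is counted by $Z_i$. Moreover, $\sigma$ is determined by $\sigma'$, a reduced pattern, and a solution of the reduced system with last term $t$. By calmness, each $\sigma'$ therefore gives $O(q/N)$ such evaluations $\sigma$ in conditional expectation. Summing over $\sigma'$ and $t$, we get
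$$
\E Z_{i+1}\le C_1\,\rho\;\E Z_i
$$
with a bounded constant $C_1$. Since $q\rho^{k-1}\le N^{1/2-2\eps(k-1)}\le1$, it follows that
$$
\E Z_k\le qM(C_1\rho)^k=O(\rho).
$$

Finally, suppose that (C) holds and (D) fails at time $\tau$. An offending evaluation has largest label $\tau$, and its sides exist at time $\tau-1$. So its generation is exactly $k$. Hence either $Z_k\ge1$, or some reduced system fails to be calm at some step. Both events have probability $O(\rho)$.
\end{proof}

The events in Lemmas~\ref{lem:AB}, \ref{lem:C} and~\ref{lem:D} cover all cases in which $\tau$ exists. So time $q$ is good except with probability $O(\rho)$, and we arrive at (\ref{eq:unif}).

\begin{theorem}\label{thm:unif}
For every $0<\eps<1/2$ there is a constant $C(\eps)$ such that, for every $n$, every tree $T$ and every $q\le2^{(1/2-\eps)n}$,
$$
\Adv_T(q)\le C(\eps)\,q^2/2^n .
$$
\end{theorem}

When $q\ge2r$, this bound is sharp up to the constant. Indeed, an adversary can spend $q-r+1$ queries on a birthday attack at one leaf and use the other $r-1$ queries to complete both messages. Theorem~\ref{thm:unif} also shows that a constant probability of success requires $2^{n/2-o(n)}$ queries, however quickly the tree grows with $n$.

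\end{document}
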